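\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dist}{\mathsf d}
\newcommand{\can}{g_{\mathrm{can}}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\LL}{\mathcal L}
\renewcommand{\d}{\,\mathrm d}

\title{\bf Two-Sided and Strictly Contracting Transport Maps on Two-Spheres}
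\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a two-sided version of E.~Milman's contraction conjecture in dimension two. A two-sphere with curvature at most one and no closed geodesic shorter than $2\pi$ admits a contraction preserving normalized area onto every two-sphere with curvature at least one. The length $2\pi$ is optimal. Unless the target is the unit round sphere, the map can be taken to be a smooth diffeomorphism whose Lipschitz constant is less than one by an amount depending only on the diameter of the target. For a round source, this strengthens the theorem of Aryan, Han and Zhu.

We also allow an arbitrary lower curvature bound. Every two-sphere with curvature at least $\kappa$ and diameter at most $D$ is the image of the round sphere under a diffeomorphism that preserves normalized area and has Lipschitz constant bounded explicitly in terms of $\kappa$ and $D$, with no lower bound on the area. Among Alexandrov two-spheres of curvature at least one, a strict contraction exists exactly when the diameter is less than $\pi$.
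\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation and background}

Throughout, a \emph{transport map} between compact spaces is a map that pushes normalized volume forward to normalized volume. Caffarelli's theorem \cite{Caffarelli} produces a $1$-Lipschitz map pushing the Gaussian measure onto any more log-concave probability measure. E.~Milman \cite[Conjecture~4]{Milman} asked for a Riemannian analogue: a $1$-Lipschitz transport map from the unit sphere $\Sph^n$ onto every Riemannian $n$-sphere with $\operatorname{Ric}\geq n-1$. This is false for $n\geq3$ \cite{Aryan,LinWangXu}. For $n=2$, after perturbative results of Serres \cite{Serres}, it was proved by Aryan, Han and Zhu \cite[Theorem~1.1]{AHZ}. They embed the surface in $\Sph^3$ and follow inverse mean curvature flow to an equator. Their map is a bi-Lipschitz homeomorphism. Its Lipschitz constant is at most one when $K\geq1$, and less than one, by an uncontrolled amount, when $K>1$ everywhere.

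This leaves three questions. First, Caffarelli's theorem holds in a two-sided form, where the source is any measure $e^{-V}\d x$ with $\nabla^2V\leq\operatorname{Id}$; see \cite{ChewiPooladian}. Can the round source likewise be replaced by a sphere with $K\leq1$? The eigenvalue inequalities that would follow are true, by a theorem of Ding, Ge and Li \cite{DGL}. Second, does every smooth target other than the unit sphere admit a smooth strict contraction, and what controls the gain? Third, what survives if the lower curvature bound is zero or negative? We address all three.

\subsection*{Main results}

We write $|M|$ for the area of a surface $M$.

\begin{theorem}[Two-sided contraction]\label{thm:two-sided}
Let $(N,\gamma)$ and $(M,g)$ be smooth Riemannian two-spheres with
\[
 K_\gamma\leq1\leq K_g,
\]
and suppose that every closed geodesic of $N$ has length at least $2\pi$. Then there is a transport homeomorphism $T:N\to M$ with
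\begin{equation}\label{eq:bilip}
 \frac{|M|}{|N|}\,\dist_\gamma(z,z')\leq\dist_g(Tz,Tz')\leq\dist_\gamma(z,z'),
 \qquad z,z'\in N.
\end{equation}
If $M$ is not the unit round sphere, then $T$ can be chosen to be a smooth diffeomorphism with $\Lip(T)<1$.
\end{theorem}

The case $N=\Sph^2$ contains \cite[Theorem~1.1]{AHZ}. By Klingenberg's theorem, the condition on closed geodesics holds automatically when $0<K_\gamma\leq1$. The spectral comparison of \cite{DGL} does not need this condition, but for contractions it cannot be weakened.

\begin{proposition}[Optimality of the length $2\pi$]\label{prop:sharp}
For every $\varepsilon>0$ there is a smooth two-sphere $N$ with $K\leq1$, all of whose closed geodesics are longer than $2\pi-\varepsilon$, which admits no $1$-Lipschitz transport map to $\Sph^2$, injective or not.
\end{proposition}

The last assertion of Theorem~\ref{thm:two-sided} comes from a uniform estimate. For a smooth Riemannian two-sphere $M$, and for $\kappa\in\R$ and $D>0$, define
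\begin{align*}
 \LL(M)&:=\inf\{\Lip(T):\ T:\Sph^2\to M\text{ a smooth transport diffeomorphism}\},\\
 \Lambda(\kappa,D)&:=\sup\{\LL(M):\ K_M\geq\kappa,\ \diam M\leq D\}.
\end{align*}
Let $\kappa_-=\max\{-\kappa,0\}$, and let $\sn_\kappa$ solve $y''+\kappa y=0$, $y(0)=0$, $y'(0)=1$.

\begin{theorem}[Uniform bounds in terms of the diameter]\label{thm:diameter}
The function $\Lambda$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] $\Lambda(1,D)<1$ for every $D<\pi$.
\item[\textup{(ii)}] $\Lambda(\kappa,D)\leq224\,D\,e^{8\sqrt{\kappa_-}\,D}$ for all $\kappa\in\R$ and $D>0$.
\item[\textup{(iii)}] $\Lambda(\kappa,D)\geq\sn_\kappa(D/2)$ whenever $\kappa D^2\leq\pi^2$.
\end{enumerate}
Moreover, if $N$ is as in Theorem~\ref{thm:two-sided} and $L>\LL(M)$, then there is a smooth $L$-Lipschitz transport diffeomorphism $N\to M$.
\end{theorem}

These bounds involve neither an upper curvature bound nor a lower area bound, so they persist under collapse. By (iii), the range $D<\pi$ in (i) is optimal. Part (iii) also shows that (ii) is optimal up to the numerical factor when $\kappa=0$, and that exponential growth is unavoidable when $\kappa<0$. Uniformity lets the bounds pass to singular limits.

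\begin{corollary}[Alexandrov two-spheres]\label{cor:alexandrov}
Let $X$ be an Alexandrov surface of curvature at least $\kappa$, homeomorphic to $\Sph^2$ and equipped with its Hausdorff measure. If $\diam X<D$, there is a bi-Lipschitz transport homeomorphism $T:\Sph^2\to X$ with $\Lip(T)\leq\Lambda(\kappa,D)$. For $\kappa=1$, a transport map $\Sph^2\to X$ with Lipschitz constant less than one exists if and only if $\diam X<\pi$.
\end{corollary}

Thus the round sphere and the footballs of \cite[Remark~3.3]{AHZ} are the only extremal spaces for Milman's conjecture in dimension two.

The treatment of the source rests on an extrinsic statement valid in all dimensions. The third fundamental form $\III$ of a hypersurface with Weingarten map $W$ is $\langle W\cdot,W\cdot\rangle$.

\begin{theorem}[Smooth extrinsic contractions]\label{thm:extrinsic}
Let $n\geq2$, and let $\Sigma^n$ be a smooth, closed, connected, embedded, strictly convex hypersurface.
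\begin{enumerate}
\item[\textup{(i)}] If $\Sigma\subseteq\Hyp^{n+1}$, there is a smooth transport diffeomorphism $(\Sigma,\III)\to\Sph^n$ with Lipschitz constant less than one.
\item[\textup{(ii)}] If $\Sigma\subseteq\Sph^{n+1}$, there is a smooth transport diffeomorphism $\Sph^n\to(\Sigma,g_\Sigma)$ with Lipschitz constant less than one.
\end{enumerate}
\end{theorem}

Apart from smoothness, part (ii) is \cite[Theorem~1.2(i)]{AHZ}.

\subsection*{Further remarks and overview}

\paragraph{Spectral consequences.}
By Milman's contraction principle \cite{Milman}, a two-sphere with $K\geq\kappa$ and diameter at most $D$ satisfies
\[
 \lambda_k(M)\geq\Lambda(\kappa,D)^{-2}\lambda_k(\Sph^2),\qquad k\geq0.
\]
For $\kappa=1$ and $D<\pi$, this improves the comparison of Lin, Wang and Xu \cite{LinWangXu} by a factor greater than one that is independent of $k$ and $M$.

\paragraph{What is not proved.}
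Theorem~\ref{thm:diameter}(i) is obtained by compactness and gives no rate as $D\to\pi$. We do not determine $\Lambda$ exactly. The natural guess $\Lambda(1,D)=\sin(D/2)$ is false; see Remark~\ref{rem:triangle}. Our intrinsic results are two-dimensional, and they do not address the question in \cite{Aryan} about sectional curvature at least one in higher dimensions.

\paragraph{Related work.}
The use of a flow with monotone metric and spatially constant volume growth is due to \cite{AHZ}. The realization theorem behind the source side is Schlenker's \cite{Schlenker}. Lemma~\ref{lem:local} adapts a local Euclidean estimate of Daskalopoulos and Huisken \cite{DH}. Lemma~\ref{lem:reflection} is the reflection method of Chow and Gulliver \cite{ChowGulliver}, applied in hyperbolic space by Harvie \cite{Harvie}. Choi and Hung \cite{ChoiHung} showed in Euclidean space that the time for which a conical point resists inverse mean curvature flow is determined by its density. Proposition~\ref{prop:detach} is modeled on this phenomenon, but it concerns sequences of flows whose initial bodies may flatten, and we prove it directly. Bi-Lipschitz maps between Alexandrov surfaces, without control of the Jacobian, were constructed by Burago \cite{Burago}.

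\paragraph{Summary of the constructions.}
Three flows are used.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}l l p{72mm}@{}}
\hline
\textbf{Surface} & \textbf{Map} & \textbf{Construction}\\ \hline
$K\leq1$ & $N\to\Sph^2$ & harmonic mean curvature flow in $\Hyp^3$, acting on $\III$\\
$K\geq\kappa$ & $\Sph^2\to M$ & inverse mean curvature flow in $\Hyp^3$ until the curvature is bounded; then the first row, inverted\\
$K\geq1$ & $\Sph^2\to M$ & inverse mean curvature flow in $\Sph^3$, with uniform smoothing before the terminal time\\
\hline
\end{tabular}
\end{center}

\paragraph{Organization.}
Section~\ref{sec:flows} proves Theorem~\ref{thm:extrinsic} and applies it to spheres with curvature bounded above. Sections~\ref{sec:diameter} and~\ref{sec:strict} prove parts (ii) and (i) of Theorem~\ref{thm:diameter}. Section~\ref{sec:final} deduces Theorem~\ref{thm:two-sided} and Corollary~\ref{cor:alexandrov} and contains the examples.

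\section{Flow-generated diffeomorphisms}\label{sec:flows}

A transport diffeomorphism $T:N\to M$ between closed surfaces has constant Jacobian $|M|/|N|$. This is the product of the two singular values of $\d T$, so
\begin{equation}\label{eq:inverse}
 \Lip(T^{-1})\leq\frac{|N|}{|M|}\Lip(T).
\end{equation}
For a convex hypersurface, $\nu$ denotes the outer normal, $h$ the second fundamental form, $0\leq k_1\leq\dots\leq k_n$ the principal curvatures, and $H=\sum k_i$.

\subsection{The endpoint correction}

To obtain smooth maps, we stop each flow shortly before its terminal time and remove the remaining error as in Dacorogna and Moser \cite{DM}.

\begin{lemma}\label{lem:endpoint}
Let $q_j$ be smooth metrics on $\Sph^n$ converging to $\can$ in $C^{0,\beta}$, where $0<\beta<1$. For large $j$ there are smooth transport diffeomorphisms $\Psi_j:(\Sph^n,q_j)\to(\Sph^n,\can)$ with $\Lip(\Psi_j)\to1$ and $\Lip(\Psi_j^{-1})\to1$.
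\end{lemma}

\begin{proof}
For $\varphi$ small in $C^{2,\beta}(\Sph^n)$, the map $\Psi_\varphi(z)=(z+\nabla\varphi)/|z+\nabla\varphi|$ is a diffeomorphism of $\Sph^n$. Its round Jacobian $J(\varphi)$ has mean one and is a smooth function of $\nabla\varphi$ and $\nabla^2\varphi$. The linearization of $J$ at zero is $\Delta$, an isomorphism between the mean-zero subspaces of $C^{2,\beta}$ and $C^{0,\beta}$.

Let $f_j$ be the density of the normalized volume of $q_j$ with respect to that of $\can$. Then $f_j$ has mean one and $f_j\to1$ in $C^{0,\beta}$. The inverse function theorem gives $\varphi_j\to0$ in $C^{2,\beta}$ with $J(\varphi_j)=f_j$. The equation is elliptic at $\varphi_j$, so $\varphi_j$ is smooth. Take $\Psi_j=\Psi_{\varphi_j}$.
\end{proof}

Under inverse mean curvature flow (IMCF) $\partial_tX=H^{-1}\nu$, the induced metrics satisfy
\begin{equation}\label{eq:metric}
 \partial_tg_t=2H^{-1}h,\qquad \partial_t\d\vol_t=\d\vol_t.
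\end{equation}
As observed in \cite{AHZ}, along a convex flow the backward maps $\Sigma_t\to\Sigma_s$, $s<t$, are therefore $1$-Lipschitz transport diffeomorphisms. For $n=2$ this says that $\LL(\Sigma_t)$ is nondecreasing in $t$.

\begin{proof}[Proof of Theorem~\ref{thm:extrinsic}(ii)]
By \cite[Theorem~1.4 and Lemma~4.6]{MS}, the IMCF from $\Sigma$ exists on a finite interval $[0,\tau)$ and stays strictly convex. Near $\tau$ it consists of radial graphs $r=u_t$ with $u_t\to\pi/2$ in $C^{1,\beta}$. Thus $g_t$ is isometric to $\d u_t^2+\sin^2u_t\,\can$, which tends to $\can$ in $C^{0,\beta}$.

By \eqref{eq:metric}, there are $s<\tau$ and $c>0$ with $g_s\geq e^{2c}g_0$. The backward map $\Sigma_t\to\Sigma$ is then $e^{-c}$-Lipschitz for all $t\geq s$. Compose it with the inverse of the map in Lemma~\ref{lem:endpoint}, for $t$ close to $\tau$.
\end{proof}

For strictly convex flows in $\Sph^3$, this proof also gives $|\Sigma_t|=4\pi e^{t-\tau}$ and the implication
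\begin{equation}\label{eq:gain}
 \frac{k_1}{H}\geq c\ \text{ for }t\in[t_1,t_2]
 \quad\Longrightarrow\quad
 \LL(\Sigma_0)\leq e^{-c(t_2-t_1)}.
\end{equation}

\subsection{Third fundamental forms}

\begin{proof}[Proof of Theorem~\ref{thm:extrinsic}(i)]
Consider the harmonic mean curvature flow
\[
 \partial_tX=-F\nu,\qquad F=(k_1^{-1}+\dots+k_n^{-1})^{-1}.
\]
By a theorem of Xu \cite{Xu}, restated in \cite[Proposition~3.1]{AHL}, the solution is smooth and strictly convex on a maximal interval $[0,\tau)$ and shrinks to a point $o$. Comparison with a geodesic sphere shows that $\tau<\infty$.

\smallskip
\noindent\emph{Step 1: evolution of $\III$.}
Regard $X$ and $\nu$ as maps into Minkowski space $\R^{n+1,1}$, with $\langle X,X\rangle=-1$. Then $h=\langle\d X,\d\nu\rangle$, $\III=\langle\d\nu,\d\nu\rangle$ and $\partial_t\nu=\nabla F-FX$. Reparametrize by the flow of the tangent field $-W^{-1}\nabla F$, so that $\partial_t\nu=-FX$. Since $\langle X,\d\nu\rangle=0$, we obtain
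\[
 \partial_t\III=-2Fh<0,\qquad
 \partial_t\d\vol_{\III}=-F\sum_ik_i^{-1}\d\vol_{\III}=-\d\vol_{\III}.
\]
Hence the identity from $\III_0$ to $\III_t$ is a transport map. For $t\geq\tau/2$ it is $e^{-c}$-Lipschitz, with $c>0$ independent of $t$.

\smallskip
\noindent\emph{Step 2: the terminal metric.}
The speed satisfies
\[
 \partial_tF=\dot F^{ij}\nabla_i\nabla_jF+F\dot F^{ij}(h_{il}h^l_j-g_{ij})
\]
in the normal parametrization, and $\dot F^{ij}g_{ij}=F^2\sum k_i^{-2}\leq1$. The maximum principle gives $F\geq e^{-\tau}\min F(\cdot,0)$. Since $k_i\geq F$, we have $0<h\leq C\,\III$ up to time $\tau$.

Put $o=(0,1)$ and write
\[
 X=x_0(y,1),\qquad \nu=(\xi\cosh u,\sinh u),\quad \xi\in\Sph^n.
\]
Then $y$ is the image of the hypersurface in the Klein model, $\xi$ is its Euclidean unit normal, and $\sigma=\tanh u$ is its support function. Using $\xi$ as a parameter,
\[
 \III=-\d u^2+\cosh^2u\,\can,\qquad
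 h=x_0\cosh u\,(\nabla^2\sigma+\sigma\can).
\]
As $t\to\tau$, we have $\sigma^2+|\nabla\sigma|^2=|y|^2\to0$ uniformly, and the bound on $h$ keeps $\sigma$ bounded in $C^2$. Thus $u\to0$ in $C^{1,\beta}$ and $\III\to\can$ in $C^{0,\beta}$. Compose the map of Step~1 with that of Lemma~\ref{lem:endpoint}, for $t$ close to $\tau$.
\end{proof}

\subsection{Spheres with curvature bounded above}

We use three realization theorems for a smooth metric on the two-sphere. Each produces a smooth, closed, embedded, strictly convex surface.
\begin{enumerate}
\item[(W1)] If $K>1$, the metric is induced on such a surface in $\Sph^3$; see \cite{Lu} and \cite[Lemma~3.1]{AHZ}.
\item[(W2)] If $K>-1$, the metric is induced on such a surface in $\Hyp^3$ \cite{Pogorelov}.
\item[(W3)] If $K<1$ and all closed geodesics are longer than $2\pi$, the metric is the third fundamental form of such a surface in $\Hyp^3$ \cite{Schlenker}.
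\end{enumerate}

\begin{proposition}\label{prop:source}
Let $(N,\gamma)$ be a smooth two-sphere with $K_\gamma\leq1$ and no closed geodesic shorter than $2\pi$. For every $c>1$ there is a smooth $c$-Lipschitz transport diffeomorphism $N\to\Sph^2$. Consequently, $\LL(N)\leq|N|/(4\pi)$.
\end{proposition}

\begin{proof}
The metric $c^2\gamma$ satisfies the hypotheses of (W3), so Theorem~\ref{thm:extrinsic}(i) gives the map. Apply \eqref{eq:inverse} and let $c\downarrow1$.
\end{proof}

\begin{corollary}\label{cor:bounded}
If $\Sigma\subseteq\Hyp^3$ is a smooth closed convex surface with $H\leq B$, then $\LL(\Sigma)\leq B|\Sigma|/(4\pi)$.
\end{corollary}

\begin{proof}
The Gauss equation gives $K\leq B^2$. A closed geodesic of $\Sigma$ has curvature at most $B$ as a curve in $\Hyp^3$. Its total curvature is at least $2\pi$ by the hyperbolic Fenchel theorem \cite{Tsukamoto}, so its length is at least $2\pi/B$. Apply Proposition~\ref{prop:source} to $B^2g_\Sigma$.
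\end{proof}

\section{Diameter bounds}\label{sec:diameter}

Let $\Sigma_t$ be an IMCF of closed connected surfaces in the three-dimensional space form of curvature $\kappa=\pm1$. When $\Sigma_t$ is strictly convex, $\Omega_t$ denotes the convex body it bounds. Put $v=1/H$ and $\square=\partial_t-v^2\Delta$. The standard evolution equations \cite[Chapter~2]{GerhardtBook} are
\begin{align}
 \square v&=v^3(|h|^2+2\kappa),\label{eq:v}\\
 \square h^i_j&=-2v^3\nabla^iH\nabla_jH-2v\,h^i_lh^l_j+v^2(|h|^2-2\kappa)h^i_j,\label{eq:h}\\
 \square f&=2v\,\partial_\nu f-v^2\operatorname{tr}_{\Sigma_t}\overline\nabla^2f,\label{eq:f}
\end{align}
where $f$ is any smooth ambient function. On a convex surface, $\frac12\leq v^2|h|^2\leq1$.

The first lemma is a constant rank argument; compare \cite{ChoiDaskalopoulos}.

\begin{lemma}\label{lem:rank}
Let $\Sigma_t$, $t\in(t',t'']$, be a smooth flow with $H>0$ and $h\geq0$, in $\Hyp^3$ or in an open hemisphere. Then $\Sigma_{t''}$ is strictly convex.
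\end{lemma}

\begin{proof}
Near a zero of $k_1$ we have $k_1<k_2$, so $k_1$ is smooth there. In a principal frame,
\[
 \Delta k_1=\Delta h_{11}-\frac{2}{k_2-k_1}\sum_i(\nabla_ih_{12})^2.
\]
The Codazzi equation gives $\nabla_2h_{12}=\nabla_1H-\nabla_1k_1$, and $k_2-k_1\leq H$. By \eqref{eq:h}, locally
\[
 \square k_1\geq2v^3\bigl[(\nabla_1H-\nabla_1k_1)^2-(\nabla_1H)^2\bigr]-Ck_1
 \geq-C|\nabla k_1|-Ck_1.
\]
By the strong maximum principle, the zero set of $k_1$ is open and closed in $\Sigma_{t''}$. It omits any point where a smallest enclosing ball touches $\Sigma_{t''}$, so it is empty.
\end{proof}

The next estimate does not depend on the curvature of the initial surface.

\begin{lemma}[Curvature away from the initial body]\label{lem:local}
Let $\Sigma_t$ be a strictly convex flow in $\Sph^3$ or $\Hyp^3$. If $x\in\Sigma_t$ and $0<r\leq\min\{1,\dist(x,\Omega_0)\}$, then $H(x)\leq14/r$.
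\end{lemma}

\begin{proof}
Put $m(s)=\int_0^s\sn_\kappa$, so that $0.45r^2\leq m(r)\leq0.55r^2$. Let $\rho=\dist(x,\cdot)$ and $\varphi=m(r)-m(\rho)$. The function $\varphi$ is smooth, with $|\overline\nabla\varphi|=\sn_\kappa(\rho)$ and $\overline\nabla^2\varphi=-\sn_\kappa'(\rho)\,\overline g$.

On $\Sigma_0$ we have $\varphi\leq0$, hence $v>\varphi/(6r)$. Suppose equality occurs for a first time. At that point $\rho<r$, $v\leq r/10$ and $\square v\leq\square\varphi/(6r)$. However, \eqref{eq:v} and \eqref{eq:f} give
\[
 \square v\geq v\bigl(\tfrac12-2v^2\bigr)\geq0.48\,v,
 \qquad
 \frac{\square\varphi}{6r}\leq\frac{2.4\,rv+3.2\,v^2}{6r}\leq0.46\,v.
\]
So the strict inequality persists. At $x$ it gives $v>m(r)/(6r)>r/14$.
\end{proof}

In $\Hyp^3$, the IMCF from a closed star-shaped surface with $H>0$ exists for all time, and its leaves tend to infinity \cite{GerhardtHyp}. By Lemma~\ref{lem:rank}, applied at a first time of failure, it preserves strict convexity.

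\begin{lemma}[Reflection]\label{lem:reflection}
Let $\Sigma_t$ be a strictly convex flow in $\Hyp^3$ with $\Omega_0\subseteq\overline B_R(o)$. Then
\[
 \max_{\Sigma_t}\dist(o,\cdot)\leq\min_{\Sigma_t}\dist(o,\cdot)+2R.
\]
\end{lemma}

\begin{proof}
Define $u=t$ on $\Sigma_t$ and $u=0$ on $\Omega_0$. This function is continuous and proper. Outside $\Omega_0$ it is smooth, and its level sets have mean curvature $|\overline\nabla u|>0$.

If the assertion fails, then after moving the nearest point slightly outward we find $x,y$ with $\dist(o,x)>\dist(o,y)+2R$ and $u(y)>u(x)$. The closed half-space $U=\{\dist(\cdot,x)\leq\dist(\cdot,y)\}$ misses $\Omega_0$. Let $u^*$ be the composition of $u$ with the reflection in $\partial U$, and put $\psi(s)=A\tanh(s/A)$. For large $A$, the function $\psi(u^*)-u$ is positive at $x$. It is nonpositive on $\partial U$ and tends to $-\infty$ at infinity, so it has a positive interior maximum in $U$.

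At that point $u,u^*>0$, so both are smooth and $0<\psi'<1$. Also $\overline\nabla u=\psi'\,\overline\nabla u^*$, and $\overline\nabla^2u\geq\psi'\,\overline\nabla^2u^*$ on the common tangent plane of the two level sets. The mean curvature of the level set of $u$ is therefore at least that of $u^*$. This means $|\overline\nabla u|\geq|\overline\nabla u^*|$, contradicting $\psi'<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}(ii)]
First suppose $K_g>-1$ and $\diam M\leq D$. By (W2), realize $M$ as $\Sigma_0\subseteq\Hyp^3$ and run the flow. For $o\in\Sigma_0$ we have $\Omega_0\subseteq\overline B_D(o)$. Choose $t$ with $\dist(o,\Sigma_t)=2D$. Lemma~\ref{lem:local} gives $H\leq14/\min\{1,D\}$ on $\Sigma_t$. Lemma~\ref{lem:reflection} gives $\Omega_t\subseteq\overline B_{4D}(o)$, so nearest-point projection onto $\Omega_t$ shows that $|\Sigma_t|\leq4\pi\sinh^2(4D)$. By Corollary~\ref{cor:bounded},
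\[
 \LL(M)\leq\LL(\Sigma_t)\leq\frac{14\sinh^2(4D)}{\min\{1,D\}}\leq224\,De^{8D}.
\]
If $K_g\geq\kappa$, apply this to $k^2g$ with $k>\sqrt{\kappa_-}$. It gives $\LL(M)\leq224\,De^{8kD}$. Now let $k\downarrow\sqrt{\kappa_-}$.
\end{proof}

\section{Strict contractions}\label{sec:strict}

We now work in $\Sph^3$. A closed set is called convex if it is the trace of a convex cone in $\R^4$. Hausdorff limits of convex sets are convex, and a convex set with no antipodal pair lies in a closed ball of radius less than $\pi/2$.

In view of \eqref{eq:gain}, we need uniform pinching on a time interval of definite length. The obstacle is that a nearly conical point hardly moves for a long time, and Lemma~\ref{lem:local} gives no useful bound there. We first show that the whole surface has moved once its area exceeds $4\pi\sin^2(D/2)$, the area of a spherical disk of radius $D$. For $D<\pi$ this happens before the terminal time.

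\subsection{Detachment from the initial surface}

\begin{proposition}\label{prop:detach}
Let $\Sigma^j_t$, $0\leq t\leq\ell$, be strictly convex flows in $\Sph^3$, where $\ell>0$. Assume that $\Sigma^j_0$ has intrinsic diameter at most $D<\pi$, that $|\Sigma^j_0|\to A$, and that $\dist(\Sigma^j_0,\Sigma^j_\ell)\to0$. Then
\[
 e^\ell A\leq4\pi\sin^2(D/2).
\]
\end{proposition}

Here $\dist(\Sigma^j_0,\Sigma^j_\ell)$ is the least distance between points of the two surfaces.

\begin{proof}
\noindent\emph{Step 1: limiting cones.}
After rotations, one point $p$ lies on every $\Sigma^j_0$ and $\dist(p,\Sigma^j_\ell)\to0$. Use gnomonic coordinates $x\in\R^3$ centered at $p$. In this chart the bodies are closed convex sets containing $0$, and the metric is rotationally symmetric and Euclidean up to $O(|x|^2)$.

Let $I=\mathbb Q\cap[0,\ell)$. Along a subsequence, $\Omega^j_t$ converges locally in the Hausdorff sense to a closed convex set $\Omega_t$ for each $t\in I\cup\{\ell\}$. The bodies $\Omega^j_\ell$ have supporting planes approaching $0$. Hence all the $\Omega_t$ lie in one half-space with $0$ on its boundary. Their tangent cones $C_t$ at $0$ lie in that half-space and increase with $t$. By a diagonal argument, there are $\lambda_j\downarrow0$ with
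\[
 \lambda_j^{-1}\Omega^j_t\to C_t\quad\text{locally, for every }t\in I.
\]

Fix a smooth, radially nonincreasing function $f\geq0$ with compact support in the open unit ball $B_1\subseteq\R^3$, having integral one over planes through $0$. Put
\[
 \theta_j(t)=\lambda_j^{-2}\int_{\Sigma^j_t}f(x/\lambda_j)\d\vol_t.
\]
The boundary area measure of a compact convex set in $\R^3$ is weakly continuous under Hausdorff convergence, provided planar sets are counted twice \cite[Section~4.2]{Schneider}. Apply this after intersecting with $\overline B_2$. For $t\in I$ it gives
\[
 \theta_j(t)\to\theta(t):=\int_{\partial C_t}f,
\]
with the same convention. If $C_t$ is a plane, then $\theta(t)=2$. Otherwise $2\pi\theta(t)$ is the perimeter of $C_t\cap\Sph^2$, and Crofton's formula gives
\begin{equation}\label{eq:crofton}
 \theta(t)=\text{the probability that a random great circle meets }C_t\cap\Sph^2.
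\end{equation}

\smallskip
\noindent\emph{Step 2: a flux estimate.}
For $t'<t''$ in $I$, put
\[
 \delta(t',t'')=\max\{\dist(y,C_{t'}):y\in C_{t''},\ |y|\leq1\}.
\]
We claim that, with $C$ depending only on $f$,
\begin{equation}\label{eq:flux}
 e^{-t'}\theta(t')-e^{-t''}\theta(t'')
 \leq C\,\delta(t',t'')\,\vol\bigl((C_{t''}\setminus C_{t'})\cap B_1\bigr).
\end{equation}
By \eqref{eq:metric},
\begin{equation}\label{eq:theta}
 -\frac{\mathrm d}{\mathrm dt}\bigl(e^{-t}\theta_j\bigr)
 =-e^{-t}\lambda_j^{-2}\int_{\Sigma^j_t}\partial_\nu\bigl[f(x/\lambda_j)\bigr]\,v\d\vol_t.
\end{equation}
Write $y=x/\lambda_j$, and let $\mathbf n$ be the Euclidean outer unit normal. Since the bodies contain $0$, we have $y\cdot\mathbf n\geq0$. The spherical gradient of $f(x/\lambda_j)$ is radial, and the covectors dual to $\nu$ and $\mathbf n$ agree up to a factor $1+o(1)$ on its support. Therefore
\[
 0\leq-\partial_\nu\bigl[f(x/\lambda_j)\bigr]\leq C\lambda_j^{-1}\,y\cdot\mathbf n.
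\]
Let $t\in[t',t'']$ and $y\in\lambda_j^{-1}\Sigma^j_t\cap B_1$. Every $w\in\lambda_j^{-1}\Omega^j_{t'}$ satisfies $(y-w)\cdot\mathbf n\geq0$, so $y\cdot\mathbf n\leq|2y-w|$. Since $C_{t'}$ is a cone,
\[
 y\cdot\mathbf n\leq\dist\bigl(2y,\lambda_j^{-1}\Omega^j_{t'}\bigr)\leq2\delta(t',t'')+o(1),
\]
uniformly in $y$ and $t$. Finally, $v\d\vol_t\d t$ is the ambient volume element on $\Omega^j_{t''}\setminus\Omega^j_{t'}$. Integrating \eqref{eq:theta} and letting $j\to\infty$ proves \eqref{eq:flux}.

\smallskip
\noindent\emph{Step 3: exponential growth of the density.}
No $C_t$ with $t\in I$ is a plane. Otherwise each later cone would be that plane or the fixed half-space. Two of them would then coincide, with $\theta>0$, contradicting \eqref{eq:flux}. By \eqref{eq:crofton}, $\theta$ is thus nondecreasing and at most one. In particular,
\begin{equation}\label{eq:jump}
 e^{-t'}\theta(t')-e^{-t''}\theta(t'')\leq t''-t'.
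\end{equation}

Fix $t\in I$ and $\varepsilon>0$, and divide $[0,t]$ into $m$ equal intervals. For each interval $[t',t'']$ with $\delta(t',t'')>\varepsilon$, choose a point of $C_{t''}\cap\overline B_1$ at distance more than $\varepsilon$ from $C_{t'}$. Because the cones are nested, these points are $\varepsilon$-separated. So there are at most $P(\varepsilon)$ such intervals, where $P(\varepsilon)$ does not depend on $m$. Use \eqref{eq:jump} on them and \eqref{eq:flux} on the others. The volumes in \eqref{eq:flux} sum to at most $\vol(B_1)$, so
\[
 \theta(0)-e^{-t}\theta(t)\leq P(\varepsilon)\frac tm+C\varepsilon\vol(B_1).
\]
Let $m\to\infty$, then $\varepsilon\to0$, and then $t\uparrow\ell$. This gives $\theta(0)\leq e^{-\ell}$.

\smallskip
\noindent\emph{Step 4: the initial density.}
The surface $\Sigma^j_0$ has Gaussian curvature at least one. By Bishop--Gromov, its intrinsic ball of radius $s\leq D$ about $p$ has area at least
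\[
 |\Sigma^j_0|\,\frac{\sin^2(s/2)}{\sin^2(D/2)}.
\]
This ball lies in the ambient ball of radius $s$. Since $f$ is radially nonincreasing, the layer-cake formula gives $\theta(0)\geq A/(4\pi\sin^2(D/2))$. Combine this with Step~3.
\end{proof}

\subsection{Uniform pinching}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}(i)]
Suppose there are spheres $M_j$ with $K\geq1$, diameter at most $D<\pi$, and $\liminf\LL(M_j)\geq1$. After shrinking the metrics by factors tending to one, we may assume $K>1$. By (W1), realize them as $\Sigma^j_0\subseteq\Sph^3$, and let $\Sigma^j_t$, $0\leq t<\tau_j$, be their flows. We pass to subsequences freely, and all constants are independent of $j$.

\smallskip
\noindent\emph{Step 1: removal of collapse.}
We may assume that $|\Sigma^j_0|\to A$. Suppose $A=0$. The bodies $\Omega^j_0$ converge to a convex set with no antipodal pair. For large $j$ they therefore lie in a fixed ball $\overline B_{\pi/2-3r}(e)$ with $r>0$.

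If $\Sigma^j_t$ has a point outside $\overline B_{\pi/2-r}(e)$, then Lemma~\ref{lem:local} bounds its principal curvatures by $14/r$ on the intrinsic $r$-ball about that point. The local graph representation then gives $|\Sigma^j_t|\geq c_0r^2$, with a universal $c_0\in(0,1)$. Hence the leaf of area $c_0r^2/2$ lies in $\overline B_{\pi/2-r}(e)$.

Any two points of this leaf lie on a convex curve cut out by a great two-sphere. That curve is contained in a disk of radius at most $\pi/2-r$, so its length is at most $2\pi\cos r$ by Crofton's formula. The leaf thus has intrinsic diameter at most $\pi\cos r<\pi$. Since $\LL$ is nondecreasing along the flow, we may restart from this leaf and replace $D$ by $\pi\cos r$. From now on $A>0$.

\smallskip
\noindent\emph{Step 2: an upper bound for $H$.}
Bishop's inequality gives $A\leq4\pi\sin^2(D/2)$, so $\tau_j\to\tau:=\log(4\pi/A)>0$. Choose
\[
 0<\ell<t_1<t_2<\tau\qquad\text{with}\qquad e^\ell A>4\pi\sin^2(D/2).
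\]
By Proposition~\ref{prop:detach}, $\dist(\Sigma^j_0,\Sigma^j_\ell)$ is bounded away from zero. Lemma~\ref{lem:local} then gives $H\leq C$ for $t\in[\ell,t_2]$. By Blaschke's rolling theorem \cite{Howard}, for these times $\Omega^j_t$ is a union of closed balls of a fixed radius $r_0>0$.

\smallskip
\noindent\emph{Step 3: a lower bound for $H$.}
Let $\Omega$ be the Hausdorff limit of $\Omega^j_{t_2}$. It lies in a closed hemisphere and is a union of balls of radius $r_0$. Suppose $\pm p\in\Omega$. Then $p$ is on the boundary of the hemisphere, and $\Omega$ contains a ball tangent to that boundary at $p$. The closed convex hull of this ball and $-p$ is the whole hemisphere. The bodies $\Omega^j_{t_2}$ would then contain balls with radii tending to $\pi/2$, and Crofton's formula would give $|\Sigma^j_{t_2}|\to4\pi$. This contradicts $e^{t_2}A<4\pi$.

So $\Omega$ has no antipodal pair. There are thus $e'\in\Sph^3$ and $\varepsilon>0$ such that $w:=\langle X,e'\rangle\geq2\varepsilon$ on $\Sigma^j_t$ for $t\leq t_2$ and large $j$. By \eqref{eq:f}, $\square w\geq-2v+2v^2w$. Following Tso \cite{Tso}, put $Q=v/(w-\varepsilon)$. At a spatial maximum of $Q$, equation \eqref{eq:v} gives
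\[
 \partial_t\log Q\leq1+2v^2+2Q-\frac{2v^2w}{w-\varepsilon}
 \leq1+2Q-2\varepsilon^2Q^2.
\]
Comparison with the corresponding differential equation bounds $Q$ on $[\ell,t_2]$ independently of its values at $t=0$. Hence $H\geq C^{-1}$ on $[\ell,t_2]$.

\smallskip
\noindent\emph{Step 4: the smooth limit.}
In the gnomonic chart centered at $e'$, the bodies $\Omega^j_t$, $\ell\leq t\leq t_2$, are uniformly bounded and contain a fixed ball. Their boundaries are radial graphs about its center. The radial functions are uniformly bounded in $C^2$, by convexity and Step~2.

The mean curvature of a graph is affine in its second derivatives, and $C^{-1}\leq H\leq C$. The graph equation is therefore uniformly parabolic and convex in the second derivatives. Krylov's interior $C^{2,\alpha}$ estimate \cite{Krylov} and Schauder theory give smooth convergence, locally on $(\ell,t_2]$, to a flow in an open hemisphere with $H>0$ and $h\geq0$.

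By Lemma~\ref{lem:rank}, the limit is strictly convex on $[t_1,t_2]$. Hence $k_1/H\geq c>0$ on this interval for all large $j$. By \eqref{eq:gain},
\[
 \LL(M_j)\leq e^{-c(t_2-t_1)}<1
\]
for all large $j$, a contradiction.
\end{proof}

\section{Two-sided contractions and sharpness}\label{sec:final}

\subsection{Smooth and Alexandrov two-spheres}

The final assertion of Theorem~\ref{thm:diameter} follows by composing the map of Proposition~\ref{prop:source}, for $c$ close to one, with a map $\Sph^2\to M$ that nearly realizes $\LL(M)$.

\begin{proof}[Proof of Theorem~\ref{thm:two-sided}]
If $M$ is not the unit round sphere, Toponogov's maximal diameter theorem gives $\diam M<\pi$. Then $\LL(M)<1$ by Theorem~\ref{thm:diameter}(i), so there is a smooth transport diffeomorphism $N\to M$ with Lipschitz constant less than one. The lower bound in \eqref{eq:bilip} follows from \eqref{eq:inverse}.

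If $M=\Sph^2$, let $c\downarrow1$ in Proposition~\ref{prop:source}. By \eqref{eq:inverse} and the Arzel\`a--Ascoli theorem, a subsequence of the maps converges uniformly together with their inverses. The limit is a transport homeomorphism satisfying \eqref{eq:bilip}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alexandrov}]
The surface $X$ is a Gromov--Hausdorff limit of smooth two-spheres $M_j$ with $K\geq\kappa$; see \cite{IRV}. Their area measures converge weakly to the Hausdorff measure of $X$ \cite[Theorem~10.8]{BGP}. For large $j$ we have $\diam M_j\leq D$, so there are transport diffeomorphisms $T_j:\Sph^2\to M_j$ with $\Lip(T_j)\leq\Lambda(\kappa,D)+1/j$. Since $|M_j|\to|X|>0$, they are uniformly bi-Lipschitz by \eqref{eq:inverse}. A subsequence converges to the required homeomorphism.

If $\kappa=1$ and $\diam X<\pi$, choose $D\in(\diam X,\pi)$ and use Theorem~\ref{thm:diameter}(i). Conversely, an $L$-Lipschitz transport map is onto, so $\diam X\leq L\pi$.
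\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}(iii)]
Fix $R<D$. In the model plane of curvature $\kappa$, take the isosceles triangle with legs $R$ and apex angle $\alpha$, and let $X_\alpha$ be its double. As $\alpha\to0$,
\[
 \diam X_\alpha\to R,\qquad |X_\alpha|=(4+o(1))\,\alpha\sn_\kappa^2(R/2).
\]
For small $\alpha$, Corollary~\ref{cor:alexandrov} gives a transport map $\Sph^2\to X_\alpha$ with Lipschitz constant at most $\Lambda=\Lambda(\kappa,D)$. As $s\to0$, the $s$-ball about the apex has area asymptotic to $\alpha s^2$. Its preimage contains a cap of radius $s/\Lambda$, whose normalized area is asymptotic to $s^2/(4\Lambda^2)$. Thus $\Lambda^2\geq|X_\alpha|/(4\alpha)$. Let $\alpha\to0$ and then $R\to D$.
\end{proof}

\begin{remark}\label{rem:triangle}
The bound $\Lambda(1,D)\geq\sin(D/2)$ is strict for $D<\pi$ close to $\pi$. Let $X$ be the double of a convex equilateral spherical triangle of perimeter $2\pi-\varepsilon$. The three mutual distances of any three points of $\Sph^2$ sum to at most $2\pi$. So every surjection $\Sph^2\to X$ has Lipschitz constant at least $1-\varepsilon/(2\pi)$.

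The polar triangle is equilateral of area $\varepsilon$, so its width is $(1+o(1))(\sqrt3\,\varepsilon)^{1/2}$. A chord of length $d$ in the original triangle confines the polar triangle to a lune of angle $\pi-d$. Any two points of $X$ lie on a doubled chord, and hence $\diam X\leq\pi-(1-o(1))(\sqrt3\,\varepsilon)^{1/2}$. Corollary~\ref{cor:alexandrov} now gives
\[
 1-\Lambda(1,D)\leq\frac{1+o(1)}{2\sqrt3\,\pi}(\pi-D)^2\qquad\text{as }D\uparrow\pi,
\]
whereas $1-\sin(D/2)\sim(\pi-D)^2/8$ and $2\sqrt3\,\pi>8$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\noindent\emph{Step 1: the metric.}
Let $1<b<2$. Choose a smooth, even, convex function $\psi$ on $[-1,1]$ with $\psi(x)=|x|$ near $\pm1$ and $2b\psi(0)<b-1$. Put
\[
 \varphi=b(1-x^2)-2(b-1)(1-\psi),\qquad
 \gamma=b\Bigl(\frac{\mathrm dx^2}{\varphi}+\varphi\d\vartheta^2\Bigr),
 \quad\vartheta\in\R/2\pi\mathbb Z.
\]
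Since $|x|\leq\psi\leq1$,
\begin{equation}\label{eq:close}
 (2-b)(1-x^2)\leq\varphi\leq b(1-x^2).
\end{equation}
Also $\varphi'(\pm1)=\mp2$. Thus $\gamma$ is a smooth metric on a sphere $N$ of area $4\pi b$, with $K_\gamma=-\varphi''/(2b)\leq1$. The equator $x=0$ is a closed geodesic that bisects the area. Its length $2\pi\sqrt{b\varphi(0)}$ is less than $2\pi$, because
\[
 b\varphi(0)=1-(b-1)^2+2b(b-1)\psi(0)<1.
\]

\smallskip
\noindent\emph{Step 2: closed geodesics.}
Let $\ell<2\pi$ be the length of a shortest closed geodesic. By Klingenberg's lemma the injectivity radius is $\ell/2$, so this geodesic is simple. By Gauss--Bonnet and $K_\gamma\leq1$, each of its two sides has area at least $2\pi$. By \eqref{eq:close}, $\gamma\to\can$ uniformly as $b\downarrow1$. The round isoperimetric inequality therefore gives $\ell>2\pi-\varepsilon$ for $b$ close to one.

\smallskip
\noindent\emph{Step 3: the obstruction.}
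Suppose $T:N\to\Sph^2$ is a $1$-Lipschitz transport map. It is onto. We show that it is injective by the density argument in the proof of \cite[Theorem~3.5]{AHZ}. The set $T^{-1}(B_s(y))$ has area $(b+o(1))\pi s^2$. If $y$ had two preimages, this set would contain two disjoint $s$-balls for small $s$, which is impossible since $b<2$.

So $T$ is a homeomorphism. It sends the equator to a Jordan curve that bisects the area of $\Sph^2$ and has length less than $2\pi$. This contradicts the isoperimetric inequality.
\end{proof}

\end{document}
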